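\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\Aprim}{A_{\mathrm{prim}}}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\frakD}{\mathfrak D}
\newcommand{\frakN}{\mathfrak N}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\calF}{\mathcal F}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}

\title{Shimura curves of genus at most $g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
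We count the Shimura curves $X_0^\frakD(\frakN)$ of genus at most $g$. Over any family of totally real fields, their number divided by $g\log g$ tends to an explicit sum over the family, and this sum is finite for the family of all fields that are Galois or of degree at most five. For arbitrary congruence level, we find the rate of growth over all totally real fields, uniformly in the degree.
\end{abstract}

\maketitle

The genus of the modular curve $X_0(N)$ is roughly one twelfth of the index of $\Gamma_0(N)$ in $\SL_2(\Z)$, and its distribution as $N$ varies has been studied by Csirik-Wetherell-Zieve \cite{CWZ}. A Shimura curve $X_0^\frakD(\frakN)$ depends not only on a level $\frakN$ but also on a totally real field $F$ and on the discriminant $\frakD$ of a quaternion algebra over $F$ (see \S 1). Two such curves are called \emph{equivalent} if an isomorphism of fields carries one pair $(\frakD,\frakN)$ to the other.

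Long-Maclachlan-Reid \cite{LMR} proved that the congruence arithmetic Fuchsian groups of genus at most $g$ fall into finitely many conjugacy classes, even when $F$ varies. Voight \cite{Voight} made this explicit for the curves $X_0^\frakD(\frakN)$ and $g=2$, and arrived at the count $858$. (We return to this number in \S 7.)

In this article, we consider the same count for arbitrary $g$. For a set $\calF$ of isomorphism classes of totally real fields, let $SC(\calF,g)$ be the set of equivalence classes of curves $X_0^\frakD(\frakN)$ of genus at most $g$ with $F \in \calF$. For a field $F$ of degree $n$ and discriminant $d_F$, let $\kappa_F$ be the residue of $\zeta_F(s)$ at $s=1$, and put
\[
c_F=\frac{(2\pi)^{2n}\kappa_F^2}{4\,d_F^{3/2}\,\#\Aut F}\prod_\frakp\Bigl(1+\frac{2}{\N\frakp}\Bigr)\Bigl(1-\frac1{\N\frakp}\Bigr)^2 .
\]
For example, $c_\Q=2.83\ldots$. Our first theorem is the following.

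\begin{thmA}
For every $\calF$ we have
\[
\lim_{g\to\infty}\frac{\#SC(\calF,g)}{g\log g}=\sum_{F\in\calF}c_F,
\]
whether the series converges or diverges. It converges when $\calF$ consists of all totally real fields that are Galois over $\Q$ or have degree at most $5$.
\end{thmA}

For arbitrary $\calF$, the proof uses the recent zero-free half-plane for Dedekind zeta functions of Cureton-Thorner \cite{CT}. The asymptotic formula for the family named in the second sentence is proved without it. We do not prove that the series over \emph{all} totally real fields converges: as we explain in \S 7, this would imply a bound for the number of fields of given degree far beyond what is known.

Over a single field, Theorem A is a Tauberian argument of the kind used by Bateman \cite{Bateman} for Euler's function and by Linowitz-McReynolds-Pollack-Thompson \cite{LMPT} for quaternion algebras. The main work lies in bounds that are uniform in $F$, including its degree.

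When arbitrary level structure is allowed, we can treat all totally real fields at once. Let $\nu(g,m)$ be the number of $\PSL_2(\R)$-conjugacy classes of congruence subgroups of the groups $\Gamma_0^\frakD(1)$ that have genus at most $g$, where $F$ runs over all totally real fields of degree at most $m$. Put $\gamma=(3-2\sqrt2)/4$.

\begin{thmB}
For large $g$, uniformly in $m\geq1$, we have
\[
\log\nu(g,m)\asymp\frac{(\log g)^2}{\log\bigl(2+(\log g)/m\bigr)} .
\]
If $m=o(\log g)$, then the left side divided by the right side lies between $4\gamma/7-o(1)$ and $\gamma+o(1)$. If $m=(\log g)^{o(1)}$, then
\[
\log\nu(g,m)\sim\gamma\,\frac{(\log g)^2}{\log\log g}.
\]
The same statements hold if the curves are counted up to isomorphism over $\mathbb C$.
\end{thmB}

In particular, with no restriction on $F$, the logarithm of the count has order $(\log g)^2$. Theorem B does not use \cite{CT}.

The constant $\gamma$ was found by Goldfeld-Lubotzky-Pyber \cite{GLP} for the congruence subgroups of one fixed group; see also Lubotzky-Nikolov \cite{LN}. Belolipetsky-Lubotzky \cite{BL} discovered that class field towers produce $x^{c\log x}$ lattices of covolume at most $x$ in a simple Lie group of higher rank, and proved an upper bound of the same shape for congruence lattices. In \cite{BL2} they treated non-uniform lattices, whose fields have bounded degree. Theorem B gives the analogues of both regimes for Shimura curves, together with the whole transition between them. The plan of reducing to abelian groups comes from \cite{GLP}, and the use of towers from \cite{BL}. To make the estimates uniform in $F$, we give a different reduction and solve the resulting extremal problem by an entropy inequality.

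The paper is arranged as follows. In \S 1, we collect the results that we quote. In \S 2, we count curves over a fixed field, and in \S 3 we sum over fields and prove Theorem A. In \S 4, we count subgroups of abelian groups, and in \S\S 5--6 we prove the upper and lower bounds of Theorem B. In \S 7, we comment on what remains open and on the case $g=2$.

\section{Notation and background}

In this section, we fix notation, mostly that of \cite{Voight}. Implied constants are absolute unless a subscript indicates otherwise.

Let $F$ be a totally real field of degree $n$ with ring of integers $\Z_F$. For a prime $\frakp$ of $\Z_F$ we write $q=\N\frakp$; note that at most $n$ primes have any given norm. Let $B$ be a quaternion algebra over $F$ of discriminant $\frakD$ that is split at exactly one real place. Such an algebra exists if and only if $\frakD$ is squarefree and its number of prime factors satisfies $\omega(\frakD)\equiv n-1\pmod 2$. Let $\calO\subset B$ be a maximal order, and for $\frakN$ coprime to $\frakD$ let $\calO_0(\frakN)\subset\calO$ be an Eichler order of level $\frakN$. The units of reduced norm $1$ in $\calO_0(\frakN)$ have image $\Gamma_0^\frakD(\frakN)$ in $\PSL_2(\R)$, and $X_0^\frakD(\frakN)$ is the corresponding quotient of the (completed) upper half-plane. Its genus depends only on $F,\frakD,\frakN$. A subgroup of $\Gamma_0^\frakD(1)$ is \emph{congruence} if it contains the image of the units of norm $1$ that are congruent to $1$ modulo some nonzero ideal.

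By Shimizu's formula \cite[\S 1]{Voight}, the normalized area of $X_0^\frakD(\frakN)$ is
\begin{equation}\label{area}
A=\Aprim\Phi(\frakD)\Psi(\frakN),\qquad \Aprim=\frac{4d_F^{3/2}\zeta_F(2)}{(2\pi)^{2n}},
\end{equation}
where $\Phi(\frakD)=\prod_{\frakp\mid\frakD}(q-1)$ and $\Psi(\frakN)=\N\frakN\prod_{\frakp\mid\frakN}(1+1/q)$. A group of genus $g$ with $e_j$ elliptic cycles of order $j$ and $e_\infty$ cusps has area
\begin{equation}\label{RH}
A=2g-2+\sum_j e_j(1-1/j)+e_\infty .
\end{equation}
Every congruence group satisfies the Selberg-Zograf bound \cite{LMR}, \cite[Lemma 1.1]{Voight}:
\begin{equation}\label{SZ}
A<\tfrac{64}{3}(g+1).
\end{equation}
The Odlyzko bound \cite{Odlyzko} gives $d_F\gg60^n$. Hence $n\ll\log 3d_F$ and $\Aprim\gg d_F^{1/2}$. In particular, a field that carries a congruence subgroup of some $\Gamma_0^\frakD(1)$ of genus at most $g$, where $g \geq 2$, has $d_F\ll g^2$ and $n\ll\log g$.

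We will use the following counts of number fields.

\begin{thm}\label{fields}
Let $X\geq2$. Among the number fields of absolute discriminant at most $X$, there are:
\begin{enumerate}
\item[(a)] $O(X)$ of degree at most $5$ \cite{DH,Bh4,Bh5};
\item[(b)] $O(X)$ that are Galois over $\Q$ \cite[Theorem 1.1]{LO};
\item[(c)] at most $e^{ja}(2ja^2)^{18.5j\sqrt a}X^{6/\sqrt a}$ that are Galois over a given field of degree $j$, with a given group of order $a$ \cite[Theorem 1.3]{LO};
\item[(d)] at most $\exp(O((\log X)^{3/2}))$ in all \textup{(Ellenberg-Venkatesh \cite[Appendix]{Bel})}.
\end{enumerate}
\end{thm}

The next theorem, which is at present a preprint, is used only in Proposition \ref{sharp}.

\begin{thm}[{Cureton-Thorner \cite[Theorem 1.1]{CT}; see also \cite{Liu}}]\label{QRH}
The Dedekind zeta function of a number field has no zero with $\operatorname{Re}s>31/32$.
\end{thm}

By the explicit formula \cite{LagO}, it follows that for $y\geq2$ we have
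\begin{equation}\label{PIT}
\sum_{\N\frakp\leq y}\log\N\frakp=y+O\bigl(y^{31/32}(\log y)^2\log 3d_F\bigr).
\end{equation}

\section{Counting over a fixed field}

In this section, we prove Theorem A for a single field $F$. We write $a=\#\Aut F$.

By a \emph{pair} we mean two coprime nonzero ideals $(\frakD,\frakN)$ with $\frakD$ squarefree, with no condition on $\omega(\frakD)$. Its \emph{weight} is the positive integer $w=\Phi(\frakD)\Psi(\frakN)$. Summing over all pairs, we have
\[
Z(s)=\sum w^{-s}=\prod_\frakp Z_\frakp(s),\qquad Z_\frakp(s)=1+(q-1)^{-s}+\frac{(q+1)^{-s}}{1-q^{-s}} .
\]
For $\sigma=\operatorname{Re}s\in[1/2,2]$ we have
\begin{equation}\label{Ep}
E_\frakp(s):=Z_\frakp(s)(1-q^{-s})^2=1+O(|s|q^{-1-\sigma}+q^{-2\sigma}).
\end{equation}
Thus $Z(s)=\zeta_F(s)^2E(s)$, where $E=\prod_\frakp E_\frakp$ is holomorphic for $\sigma>1/2$. Since $Z_\frakp(1)=(1+2/q)/(1-q^{-2})$, we obtain
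\begin{equation}\label{cF}
c_F=\frac{R}{a\Aprim},\qquad\text{where } R=\lim_{s\to1}(s-1)^2Z(s)=\kappa_F^2E(1).
\end{equation}

\begin{lem}\label{fixed}
Let $1\neq\tau\in\Aut F$ and $y,Y\geq1$. The number of pairs of weight at most $Y$ that are fixed by $\tau$ is at most
\[
Y\prod_{\N\frakp\leq y}Z_\frakp(1)\cdot\exp O\Bigl(\sum_{\N\frakp>y}\frac1{q^2}+\frac{\log d_F}{y}+\frac n{\sqrt y}\Bigr).
\]
\end{lem}

\begin{proof}
The number is at most $Y\sum 1/w$, summed over all fixed pairs. This sum is a product over the orbits of $\tau$ on primes. The orbits of primes of norm at most $y$ contribute at most $\prod_{\N\frakp\leq y}Z_\frakp(1)$. An orbit of two or more primes of norm $q$ contributes $1+O(q^{-2})$. A prime fixed by $\tau$ contributes $1+O(1/q)$, and it is either ramified over $\Q$ or of degree at least $2$. There are $O(\log d_F)$ ramified primes, and the sum of $1/q$ over the primes of degree at least $2$ with $q>y$ is $O(n/\sqrt y)$.
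\end{proof}

\begin{prop}\label{onefield}
For fixed $F$ we have $\#SC(F,g)\sim c_F\,g\log g$.
\end{prop}

\begin{proof}
The Euler factors of $Z^-(s)=\sum(-1)^{\omega(\frakD)}w^{-s}$ satisfy the same estimate as $E_\frakp$ in (\ref{Ep}), so $Z^-$ is holomorphic for $\sigma>1/2$. The pairs that define Shimura curves have Dirichlet series $(Z+(-1)^{n-1}Z^-)/2$. It has nonnegative coefficients, and its only singularity with $\sigma>1/2$ is a double pole at $1$ with leading coefficient $R/2$. By Delange's Tauberian theorem \cite{Delange}, the number of these pairs with $w\leq Y$ is asymptotic to $(R/2)Y\log Y$. By Lemma \ref{fixed}, only $O_F(Y)$ of them have a nontrivial stabilizer in $\Aut F$. So the number of equivalence classes is asymptotic to $(R/2a)Y\log Y$.

It remains to compare the genus with $w$. By Eichler's formula \cite[\S 2]{Voight}, the number of elliptic cycles is a linear combination of products of local embedding numbers, taken over a finite set of quadratic orders; the set and the coefficients depend only on $F$. The local number is $1$ for $\frakp\nmid\frakD\frakN$. It is at most $2$ for $\frakp \mid \frakD\frakN$, except when $\frakp$ divides both $\frakN$ and the discriminant of the order. In that case it is still $O_F(1)$, because a fixed separable quadratic polynomial has a bounded number of roots modulo powers of $\frakp$. Hence there are $O_F(2^{\omega(\frakD\frakN)})=O_F(w^{1/2})$ elliptic cycles. Cusps occur only on $X_0(N)$, which has $O(N^{3/4})$ of them. By (\ref{area}) and (\ref{RH}), the genus is therefore $(1/2+o(1))\Aprim w$. Taking $Y=(2\pm\varepsilon)g/\Aprim$ and using (\ref{cF}) gives the result.
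\end{proof}

\section{Summing over fields}

In this section, we bound $\#SC(F,g)$ uniformly in $F$ and deduce Theorem A by dominated convergence. Let $T_\calP(Y)$ be the number of pairs of weight at most $Y$ supported on a set $\calP$ of primes, and write $T(Y)$ when $\calP$ contains all primes. We begin with a standard device (compare \cite[Chapter 0]{HT}).

\begin{lem}\label{cheb}
Let $b \geq 1$, and suppose that for all $z\geq1$ the sum of $\log q^k$ over $\frakp\in\calP$ and $k\geq1$ with $q^k\leq z$ is at most $bz$. Then for $Y\geq1$ we have
\[
T_\calP(Y)\ll\frac{bY}{\log eY}\sum_{w\leq Y}\frac1w,
\]
where the sum is over pairs supported on $\calP$.
\end{lem}

\begin{proof}
Sum the identity $\log eY=\log(eY/w)+\log w$ over the pairs with $w\leq Y$. The first term is at most $Y/w$. The second is the sum of $\log w'$ over the local components $(\frakp,1)$ or $(1,\frakp^k)$ of the pair, where the weight $w'$ of a component lies between $q^k/2$ and $2q^k$ (with $k=1$ in the first case). Removing a component leaves a pair of some weight $w''\leq Y$. For a given remaining pair, the sum of $\log w'$ over the components with $w'\leq Y/w''$ is $O(bY/w'')$.
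\end{proof}

In the next two proofs we put $Y=64(g+1)/(3\Aprim)$. By (\ref{SZ}), every curve in $SC(F,g)$ has weight at most $Y$. We may thus assume that $Y\geq1$, so that $d_F\ll g^2$ and $\log eY\ll\log g$.

\begin{prop}\label{crude}
For $g\geq2$ and $\varepsilon>0$, the ratio $\#SC(F,g)/(g\log g)$ is both $O(21^n/d_F)$ and $O_{n,\varepsilon}(d_F^{-3/2+\varepsilon})$.
\end{prop}

\begin{proof}
Fix a small absolute constant $\eta>0$ and put $\sigma=1+\eta/\log eY$. Lemma \ref{cheb} applies to the set of all primes with $b\ll n$, and $\sum_{w\leq Y}1/w\ll Z(\sigma)$. Hence
\begin{equation}\label{crude1}
\frac{\#SC(F,g)}{g\log g}\ll\frac{n\,(\sigma-1)^2\zeta_F(\sigma)^2E(\sigma)}{\Aprim}.
\end{equation}
By (\ref{Ep}) and Cauchy's estimate we have $E_\frakp'\ll q^{-3/2}$ on $[1,3/2]$, and also $E_\frakp(1)\geq2/3$. So $E(\sigma)\leq e^{O(\eta n)}E(1)$. The second bound now follows from the convexity estimate $(\sigma-1)\zeta_F(\sigma)\ll_{n,\varepsilon}d_F^\varepsilon$.

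For the first, let $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. By its Hadamard product, the function $s(s-1)d_F^{s/2}\Gamma_\R(s)^n\zeta_F(s)$ increases for real $s\geq1$. Comparing its values at $\sigma$ and $3/2$, and using $\Gamma_\R(1)=1$, we get
\[
(\sigma-1)\zeta_F(\sigma)\leq e^{O(\eta n)}d_F^{1/4}\Gamma_\R(3/2)^n\zeta_F(3/2).
\]
Thus the right side of (\ref{crude1}) is at most
\[
\frac{ne^{O(\eta n)}}{d_F}\bigl(4\sqrt\pi\,\Gamma(3/4)^2\bigr)^n\prod_\frakp f(q),\qquad f(q)=\frac{(1+2/q)(1-1/q)^2}{(1-q^{-3/2})^2}.
\]
The derivative of $\log f$ with respect to $u=1/q$ is a positive multiple of $(1-\sqrt u)^2$, so $f(q)$ decreases to $1$. Therefore $\prod_\frakp f(q)\leq(\prod_pf(p))^n$. Finally, $4\sqrt\pi\,\Gamma(3/4)^2<10.65$ and
\[
\prod_pf(p)=\zeta(3/2)^2\prod_p(1-3p^{-2}+2p^{-3})=6.8245\ldots\times0.28674\ldots<1.96 .
\]
Since $10.65\cdot1.96<21$, the bound follows when $\eta$ is small enough.
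\end{proof}

The first bound is summable over the fields with many automorphisms.

\begin{lem}\label{manyaut}
There is an $n_0$ such that $\sum 21^n/d_F$ converges, where $F$ runs over the totally real fields that either are Galois over $\Q$ with $n\geq n_0$, or have $\#\Aut F\geq\sqrt{\log d_F}$.
\end{lem}

\begin{proof}
Consider the fields with $X<d_F\leq2X$, where $X$ is large. In both cases $a=\#\Aut F\geq n_0$ and $n\ll a^2$. The fixed field $k$ of $\Aut F$ has degree $j=n/a$. Either $k=\Q$, or $\log d_k\leq(\log d_F)/a\leq\sqrt{\log2X}$. By Theorem \ref{fields}(d), there are $X^{o(1)}$ choices for $k$ and $a$. There are $\exp O((\log a)^3)$ groups of order $a$ \cite{Pyber}, and
\[
(\log a)^3+j\sqrt a\log(2ja^2)\ll n(\log a)/\sqrt a .
\]
So if $n_0$ is large, Theorem \ref{fields}(c) leaves at most $e^{1.01n}(2X)^{0.001}$ fields $F$ for each $k$ and $a$. Now $21e^{1.01}<58$, and $58^n\ll X^{0.992}$ by the Odlyzko bound. These fields therefore contribute $O(X^{-0.006})$ in all, and we sum over $X=2^i$.
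\end{proof}

For the remaining fields, we show that the asymptotic formula of Proposition \ref{onefield} is an upper bound for all $g$, up to an absolute constant.

\begin{prop}\label{sharp}
If $\#\Aut F<\sqrt{\log d_F}$, then $\#SC(F,g)\ll c_F\,g\log g$ for all $g\geq2$.
\end{prop}

\begin{proof}
Let $y=(2\log3d_F)^{128}$, let $\calP$ be the set of primes of norm greater than $y$, and let $W=\prod_{\frakp\notin\calP}Z_\frakp(1)$. By (\ref{PIT}), we have $\sum_{\N\frakp\leq z}\log q=z+O(z^{63/64})$ for $z\geq y$. Partial summation gives $\sum_{\frakp\in\calP}q^{-2}\ll1$ and
\[
\sum_{y<\N\frakp\leq z}\frac1q=\log\frac{\log z}{\log y}+O(1),\qquad
\sum_{\frakp\in\calP}\frac1{q^\sigma}=\log\frac1{(\sigma-1)\log y}+O(1)
\]
for $z \geq y$ and $1<\sigma<1+1/\log y$. Since $Z_\frakp(\sigma)=1+2q^{-\sigma}+O(q^{-2})$, letting $\sigma\to1$ shows that
\[
W\asymp R(\log y)^2 .
\]
Moreover, Lemma \ref{cheb} applies to $\calP$ with $b\ll1$. So for all $z\geq1$ we have
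\[
T_\calP(z)\ll\frac z{\log ez}\prod_{y<\N\frakp\leq2z}Z_\frakp(1)\ll z\Bigl(1+\frac{\log ez}{(\log y)^2}\Bigr).
\]
We split each pair into its parts outside and inside $\calP$. If the former has weight $w$, there are $T_\calP(Y/w)$ choices for the latter. Therefore
\[
T(Y)\ll WY\Bigl(1+\frac{\log eY}{(\log y)^2}\Bigr)\ll RY\bigl((\log y)^2+\log g\bigr).
\]
By Lemma \ref{fixed}, each $\tau\neq1$ fixes $O(WY)$ of these pairs. Burnside's lemma then gives
\[
\#SC(F,g)\ll RY\Bigl((\log y)^2+\frac{\log g}a\Bigr).
\]
Since $a<\sqrt{\log d_F}$, we have $a(\log y)^2\ll\log3d_F\ll\log g$. The result follows from (\ref{cF}).
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{onefield} and Fatou's lemma, the lower limit of the ratio is at least $\sum c_F$. This settles the case where the series diverges. If it converges, then Proposition \ref{sharp} for fields with few automorphisms, and Proposition \ref{crude} with Lemma \ref{manyaut} for the others, bound $\#SC(F,g)/(g\log g)$ by a function that is summable over $\calF$ and independent of $g$. We conclude by dominated convergence.

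Now let $\calF$ consist of the fields that are Galois or of degree at most $5$. Here Proposition \ref{crude} alone gives a summable majorant. Indeed, we use the bound $O(d_F^{-5/4})$ and Theorem \ref{fields}(a),(b) for $n\leq\max(5,n_0)$, and Lemma \ref{manyaut} for larger $n$. This proves both the convergence and the formula for this family, without Theorem \ref{QRH}.
\end{proof}

\section{Subgroups of abelian groups}

In this section, we prove a uniform version of the extremal estimate of \cite{GLP}. The letter $\ell$ denotes a rational prime, $d$ runs over the prime powers, and $\Lambda(\ell^j)=\log\ell$. We write $\mathbf H$ for Shannon entropy, with natural logarithms.

\begin{lem}\label{entropy}
Let $U$ be a random positive integer taking finitely many values, and let $\alpha_d$ be the probability that $d\mid U$. Then for every $\varepsilon>0$ we have
\[
\mathbf H(U)\leq(1+\varepsilon)\sum_d\Lambda(d)\alpha_d(1-\alpha_d)+O_\varepsilon(1).
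\]
\end{lem}

\begin{proof}
We have $\mathbf H(U)\leq\sum_\ell\mathbf H(\ord_\ell U)$. Fix $\ell$, put $V=\ord_\ell U$, and let $v$ be a median of $V$. Put
\[
\delta=\sum_{j\geq1}\alpha_{\ell^j}(1-\alpha_{\ell^j}),\qquad
\delta'=\mathbf E|V-v|=\sum_{j\geq1}\min(\alpha_{\ell^j},1-\alpha_{\ell^j}).
\]
For $b>0$, Gibbs' inequality for the distribution on $\Z$ proportional to $e^{-b|k-v|}$ gives
\[
\mathbf H(V)\leq b\delta'+\log\frac{1+e^{-b}}{1-e^{-b}} .
\]
Let $0<\eta<1/4$. If $\delta\leq\eta$, then each term of $\delta'$ is at most $2\eta$, so $\delta'\leq\delta/(1-2\eta)$. Taking $b=(1+\eta)\log\ell$ gives
\[
\mathbf H(V)\leq\frac{1+\eta}{1-2\eta}\,\delta\log\ell+O(\ell^{-1-\eta}).
\]
If $\delta>\eta$, we use $\delta'\leq2\delta$ and $b=(\log\ell)/4$ to get $\mathbf H(V)\leq\frac12\delta\log\ell+3$, which is at most $\delta\log\ell$ unless $\log\ell<6/\eta$. Now sum over $\ell$ and take $\eta$ small in terms of $\varepsilon$.
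\end{proof}

From now on, $m\geq1$ and $t=L/m$, and $o(1)$ denotes a quantity that tends to $0$ as $t\to\infty$, uniformly in all other parameters.

\begin{prop}\label{abelian}
Let $C=\prod_{i=1}^r\Z/u_i\Z$, where no integer occurs more than $2m$ times among the $u_i$. The number of subgroups $J\subset C$ with $\#C\cdot[C:J]\leq e^L$ is at most
\[
\exp\bigl((\gamma+o(1))L^2/\log t\bigr).
\]
\end{prop}

\begin{proof}
We may assume that $r\geq1$ and $\#C \leq e^L$. Let $r\alpha_d$ and $r\beta_d$ be the numbers of cyclic factors of order divisible by $d$ in $C$ and in $C/J$. Then $0\leq\beta_d\leq\alpha_d\leq1$ and
\begin{equation}\label{budget}
r\sum_d\Lambda(d)(\alpha_d+\beta_d)\leq L .
\end{equation}
Write $a_j=r\alpha_{\ell^j}$ and $b_j=r\beta_{\ell^j}$. By Birkhoff's formula \cite{Butler} and duality, the number of subgroups of the $\ell$-part of $C$ with given $(b_j)$ is
\[
\prod_{j\geq1}\ell^{\,b_{j+1}(a_j-b_j)}\binom{a_j-b_{j+1}}{b_j-b_{j+1}}_{\!\ell}\leq\prod_{j:\,a_j>0}4\,\ell^{\,b_j(a_j-b_j)} .
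\]
At most $\log_2\#C$ prime powers have $\alpha_d>0$, and there are at most $\prod_d(1+r\alpha_d)\leq\#C$ choices for $(\beta_d)$. So the number of subgroups is at most $e^{3L}\max e^\Sigma$, where
\[
\Sigma=r^2\sum_d\Lambda(d)\beta_d(\alpha_d-\beta_d).
\]
The number $\mu=4\gamma=3-2\sqrt2$ satisfies $(1-\mu)^2=4\mu$. So for $0\leq\beta\leq\alpha\leq1$ we have
\[
\beta(\alpha-\beta)-\mu\beta\leq\beta\bigl((1-\mu)\alpha-\beta\bigr)\leq\mu\alpha^2 .
\]
Put $h=\sum_d\Lambda(d)\alpha_d(1-\alpha_d)$. With (\ref{budget}), we obtain $\Sigma\leq\mu(rL-r^2h)$.

If $r\leq L/(\log t)^2$, then $\Sigma\leq L^2/(\log t)^2$. Otherwise, let $U=u_i$ with $i$ uniformly random. Each value has probability at most $2m/r$, so $\mathbf H(U)\geq\log(r/2m)\geq(1-o(1))\log t$. Lemma \ref{entropy} gives $h\geq(1-o(1))\log t$, and we conclude from $\Sigma\leq\mu L^2/(4h)$.
\end{proof}

\section{Counting congruence groups}

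In this section, we prove the upper bounds in Theorem B. Let $G_\frakp$ be the group of units of norm $1$ in the completion $\calO_\frakp$, and let $G=\prod_\frakp G_\frakp$. By strong approximation, the congruence subgroups of $\Gamma_0^\frakD(1)$ correspond to the open subgroups $H\subset G$ containing $-1$, and the area is $\Aprim\Phi(\frakD)[G:H]$. Reduction modulo the radical of $\calO_\frakp$ has a pro-$p$ kernel $K_\frakp$, where $\frakp\mid p$. The quotient $\overline G_\frakp=G_\frakp/K_\frakp$ is $\SL_2(\F_q)$ if $\frakp\nmid\frakD$ and is cyclic of order $q+1$ if $\frakp\mid\frakD$.

\begin{lem}\label{minindex}
If $\frakp\nmid\frakD$ and $q\geq4$, then $G_\frakp$ is perfect, and its proper open subgroups have index at least $(q+1)/2$.
\end{lem}

\begin{proof}
The group $G_\frakp=\SL_2(\Z_{F,\frakp})$ is generated by the conjugates of its upper unipotent subgroup. It is perfect because there is a unit $u$ with $u^2-1$ a unit. In a nontrivial permutation representation, the unipotent subgroup therefore acts with some nontrivial character $\psi$. The characters $z\mapsto\psi(u^2z)$ also occur, and they are distinct for distinct values of $u^2$ modulo $\frakp$. With the trivial character, this gives at least $1+(q-1)/2$ characters.
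\end{proof}

We say that a profinite group has \emph{rank} at most $\rho$ if every closed subgroup is generated by $\rho$ elements. Rank is subadditive in extensions. A pronilpotent group of rank $\rho$ has at most $y^\rho$ open subgroups of index $y$, as one sees by descending through maximal subgroups.

\begin{prop}\label{upper}
Let $n\leq m$ and $x=e^L$. The number of open subgroups $H\subset G$ with $\Phi(\frakD)[G:H]\leq x$ is at most $\exp\bigl((\gamma+o(1))L^2/\log t\bigr)$.
\end{prop}

\begin{proof}
We call a factor \emph{negligible} if it is $\exp O(L^2/(\log t)^2)$. In particular, $x^{O(n)}$ is negligible. We will fix various data attached to $H$, each with a negligible number of possibilities, until only a subgroup of an abelian group remains.

\emph{Step 1: the primes in the level.}
Let $S=\{\frakp_1,\dots,\frakp_r\}$ be the set of primes such that $\frakp\mid\frakD$, or $q\leq3$, or $G_\frakp\not\subset H$. We may replace $G$ by $\prod_{\frakp\in S}G_\frakp$. Let $U_i$ and $V_i$ be the projections to $G_{\frakp_i}$ of $H\cap\prod_{j\leq i}G_{\frakp_j}$ and of $H\cap\prod_{j\geq i}G_{\frakp_j}$. Then
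\[
\prod_i[G_{\frakp_i}:U_i]=\prod_i[G_{\frakp_i}:V_i]=[G:H],
\]
and the commutator group $[U_i,V_i]$ lies in $H$. If $\frakp_i\nmid\frakD$ has norm $q\geq4$, then by Lemma \ref{minindex} one of $U_i,V_i$ is proper, and has index at least $\sqrt q$. If $\frakp\mid\frakD$ and $q\geq4$, then $q\leq(q-1)^2$. Hence, for $t\geq2$,
\[
\prod_{\frakp\in S}q\leq6^nx^4\leq x^5 .
\]
There are at most $z^2\zeta(2)^n$ ideals of norm at most $z$, so we may fix $S$. At most $n\sqrt t$ primes have norm at most $\sqrt t$, and at most $10L/\log t$ primes of $S$ have larger norm. Thus
\begin{equation}\label{r}
r\ll L/\log t,
\end{equation}
and $\exp O(r^2)$ is negligible.

\emph{Step 2: the exponents in the level.}
For a rational prime $p$, let $G_p$, $K_p$, $\overline G_p$, $\calO_p$ be the products of the corresponding objects over the primes $\frakp\mid p$ in $S$. Put $y_p=[K_p:H\cap K_p]$. Since $\prod_pK_p$ is pronilpotent, we have $\prod_py_p\leq x$, and we may fix the $y_p$.

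The group $K'_p=G_p\cap(1+p^2\calO_p)$ has index at most $p^{8n}$ in $K_p$. It is the exponential of the lattice of elements of trace zero in $p^2\calO_p$, and so is uniform of dimension at most $3n$. Its rank is then at most $3n$ \cite[Chapters 3, 4, 9]{DDMS}, so $K_p$ has rank at most $11n$.

In a pro-$p$ group, a subgroup of index $y_p$ contains all $y_p$th powers. So $H$ contains $K_p$ if $y_p=1$, and otherwise it contains the group $G_p\cap(1+p^2y_p\calO_p)$ of $y_p$th powers of $K_p'$, whose index in $K_p$ is at most $(p^2y_p)^{4n}\leq y_p^{12n}$. Also $\prod_p\#\overline G_p\leq x^{15}$. After dividing by these normal subgroups, we may assume that $G$ is finite, of order $x^{O(n)}$.

\emph{Step 3: the projections.}
By Dickson's classification \cite[Chapter 3, \S 6]{Suzuki}, every subgroup of $\overline G_\frakp$ has a normal subgroup $Y_\frakp$ of one of the following types.
\begin{enumerate}
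\item[(a)] $Y_\frakp$ is trivial, and its index is at most $240$ with no prime factor above $5$.
\item[(b)] $Y_\frakp$ has index at most $2$, and has a normal Sylow $p$-subgroup with cyclic quotient of order dividing a number $u_\frakp\in\{q-1,q+1\}$.
\item[(c)] $Y_\frakp\cong\SL_2(\F_{q_0})$ has index at most $2$, where $q_0\geq7$ is a power of $p$.
\end{enumerate}
When $q\leq3$ we always use type (a). From this list, $\overline G_\frakp$ has rank $O(\log_pq)$, so $G_p$ has rank $O(n)$.

Let $H_p$ be the projection of $H$ to $G_p$. There are $y_p^{O(n)}$ choices for $H_p\cap K_p$, since its index in $K_p$ divides $y_p$. Then $H_p$ is determined by $O(n)$ cosets of this subgroup, out of at most $y_p\#\overline G_p$. Multiplying over $p$ gives $x^{O(n)}$ choices, so we may fix all the $H_p$. This also fixes the image $\overline H_\frakp$ of $H$ in $\overline G_\frakp$, and we choose $Y_\frakp\subset\overline H_\frakp$ as above.

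Let $C_p$ be the product of the groups $\Z/u_\frakp\Z$ over the primes $\frakp\mid p$ of type (b), and let $C=\prod_pC_p$. No integer occurs more than $2n$ times among the $u_\frakp$. A prime of type (b) either contributes a factor $q-1$ to $\Phi(\frakD)$, or has $[\overline G_\frakp:\overline H_\frakp]\geq(q+1)/2$ by Lemma \ref{minindex}. Both numbers are at least $u_\frakp/3$. So the index $z=[\prod_pH_p:H]$, which we also fix, satisfies
\begin{equation}\label{zC}
z\cdot\#C\leq3^rx .
\end{equation}

\emph{Step 4: the large simple factors.}
Let $H_p^0$ be the normal subgroup of $H_p$ consisting of the elements whose image lies in $Y_\frakp$ for every $\frakp\mid p$. Let $M_p$ be the last term of its derived series. For $\frakp$ of type (c), the image of $H_p^0$ in $Y_\frakp$ is normal, so it is central or equal to $Y_\frakp$. Hence the image of $H_p^0$ in $\prod_{\text{(c)}}Y_\frakp/\{\pm1\}$ is a direct product of simple groups $\PSL_2(\F_{q_0})$, and the kernel is solvable. In particular, $M_p$ maps onto this image.

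We claim that $M_p\subset H$. By Goursat's lemma, $H_p/(H\cap G_p)$ is a quotient of a subdirect product of the groups $H_{p'}$ with $p'\neq p$. So its nonabelian composition factors are $A_5$ or groups $\PSL_2(\F_{q'})$ with $p\nmid q'$. None of these is isomorphic to $\PSL_2(\F_{q_0})$ with $p\mid q_0$ and $q_0\geq7$. The image of $M_p$ in $H_p/(H\cap G_p)$ is therefore a perfect normal subgroup with no nonabelian composition factor, so it is trivial. This proves the claim.

It remains to count the subgroups $J$ of index $z$ in $Q=\prod_pQ_p$, where $Q_p=H_p/M_p$. Let $Q_p^0$ be the image in $Q_p$ of the kernel of $H_p^0\to\prod_{\text{(c)}}Y_\frakp$. It is normal in $Q_p$, and it has a normal $p$-subgroup whose quotient is isomorphic to a subgroup of $C_p$. By the surjectivity noted above, the solvable group $Q^0=\prod_pQ_p^0$ has index at most $(2\cdot240)^r$ in $Q$, and this index has no prime factor above $5$.

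\emph{Step 5: reduction to a nilpotent group.}
By P.~Hall's theory of Sylow systems \cite[\S 9.2]{Robinson}, we can choose Sylow subgroups $P_\ell$ of $Q^0$ such that every subgroup of $Q^0$ has a conjugate that meets each $P_\ell$ in one of its own Sylow subgroups. For $\ell\geq7$, the group $P_\ell$ is also a Sylow subgroup of $Q$. For $\ell=2,3,5$, we replace $P_\ell$ by a Sylow subgroup of $Q$.

A finite group is generated by any choice of one Sylow subgroup for each prime. So $J$ is determined by subgroups $J_\ell\subset P_\ell$ with $\prod_\ell[P_\ell:J_\ell]=z$, together with four conjugating elements of $Q$: one for each of $2,3,5$, and one for all $\ell\geq7$. Since $(\#Q)^4$ is negligible, it suffices to count the subgroups of index $z$ in the direct product $\prod_\ell P_\ell$.

\emph{Step 6: reduction to an abelian group.}
Write $\prod_\ell P_\ell=D\times E$, where $D$ is the product over $\ell$ of the Sylow $\ell$-subgroups of $Q_\ell$, and $E$ is the product of the Sylow $\ell$-subgroups of the $Q_p$ with $p\neq\ell$. Then $D$ is nilpotent of rank $O(n)$. A subgroup of index $z$ in $D\times E$ is determined by its projection to $D$, its intersection $J'$ with $E$, and a coset of $J'$ in $E$ for each of $O(n)$ generators of the projection. Apart from $J'$, these data have $z^{O(n)}$ possibilities. So we need only count the subgroups $J'\subset E$ of index at most $z$.

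By Step 4, the group $E$ has an abelian normal subgroup $E^0$ of index at most $480^r$ that is isomorphic to a subgroup of $C$, and hence also to a quotient of $C$. The image $W$ of $J'$ in $E/E^0$ is generated by $O(r)$ elements, so it has $\exp O(r^2)$ possibilities. Given $W$ and $J'\cap E^0$, the possible $J'$ correspond to $1$-cocycles of $W$ with values in $V=E^0/(J'\cap E^0)$. There are at most $z\cdot\#H^1(W,V)$ of these.

We have $\#H^1(W,V)\leq(\#W)^r$. Indeed, $W$ is nilpotent, so inflation-restriction reduces this to the case where $W$ has prime order $\ell$. In that case $H^1$ is a subquotient of $V$ killed by $\ell$, and $V$ has rank at most $r$. So the number of cocycles is negligible.

Finally, the number of choices for $J'\cap E^0$ is at most the number of subgroups of index at most $z$ in $C$. By (\ref{r}) and (\ref{zC}), we have $\log(z\cdot\#C)\leq(1+o(1))L$, and Proposition \ref{abelian} completes the proof.
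\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem B]
By \S 1, a group of genus at most $g$ has $\Phi(\frakD)[G:H]\leq x$ for some $x\asymp g$, and $d_F\ll g^2$. Put $L=\log x$. By Theorem \ref{fields}(d), there are $\exp O(L^{3/2})$ choices for $F$. There are $n$ choices for the split real place and $x^{O(1)}$ for $\frakD$. The number of conjugacy classes of maximal orders in $B$ is at most the narrow class number of $F$, which is at most $2^nd_F\zeta(2)^n$ by Minkowski's bound. These data determine $\Gamma_0^\frakD(1)$ up to conjugacy in $\mathrm{PGL}_2(\R)$. Thus Proposition \ref{upper} gives
\[
\log\nu(g,m)\leq(\gamma+o(1))L^2/\log t .
\]
If instead $t$ is bounded, we use the fact that every relevant field has $n\ll\log g$. We may then apply Proposition \ref{upper} with $x$ replaced by a large fixed power of $g$, and we get $\log\nu(g,m)\ll(\log g)^2$.
\end{proof}

\section{Constructing congruence groups}

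In this section, we prove the lower bounds in Theorem B. We need many primes in a single progression, and a field of small discriminant in which all of them split. The letter $\ell$ now denotes an integer that need not be prime.

\begin{lem}\label{primes}
Fix $\lambda>0$ with $\lambda\neq1$. For large $t$ there is an integer $\ell\asymp t^\lambda$ such that at least $t/\log t$ primes $p\leq2t^{1+\lambda}\log t$ satisfy $p\equiv1\pmod{2\ell}$.
\end{lem}

\begin{proof}
Put $U=t^\lambda$, $V=t\log t$ and $P=UV$. We count solutions of $p=1+2\ell k$ with $P<p\leq2P$. If $\lambda<1$, the Bombieri-Vinogradov theorem \cite[Chapter 17]{IK} for the moduli $2\ell$ with $U<\ell\leq2U$ gives $\gg P/\log P$ solutions. If $\lambda>1$, the same theorem for the moduli $2k$ with $V<k\leq2V$ gives $\gg P/\log P$ solutions, all with $\ell\asymp U$. In either case some $\ell$ occurs $\gg V/\log P\gg_\lambda t$ times.
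\end{proof}

The next lemma cuts a Golod-Shafarevich tower in the manner of Hajir-Maire-Ramakrishna \cite{HMR}.

\begin{lem}\label{tower}
Let $\calP$ be a set of $s$ odd primes, with $s$ large. For every power $n$ of $2$, there is a totally real field $F$ of degree $n$ in which every $p\in\calP$ splits completely, with
\[
\log d_F\leq n\bigl(\tfrac12s\log s+O(s\log\log s)\bigr).
\]
\end{lem}

\begin{proof}
Let $u=s+\lceil4\sqrt s\rceil$, and let $T$ consist of the first $u$ primes congruent to $1$ modulo $4$ that are not in $\calP$. Each of them is $O(s\log s)$. The Galois group of the maximal totally real pro-$2$ extension of $\Q$ unramified outside $T$ has a minimal presentation with $u$ generators and at most $u+1$ relations \cite[Chapter 11]{Koch}. Its inertia groups are tame, hence procyclic.

We add $u+s$ relations, killing the square of a generator of inertia at each prime of $T$ and a Frobenius element at each prime of $\calP$. The squares lie in the Frattini subgroup, so the quotient needs $d\geq u-s\geq4\sqrt s$ generators. It has at most $2u+s+1<4s\leq d^2/4$ relations. By the Golod-Shafarevich theorem \cite[Chapter 7]{Koch} it is infinite, so it has an open subgroup of index $n$. The fixed field $F$ is unramified outside $T$ and has tame ramification of index at most $2$ on $T$. Hence $d_F\leq\prod_{p\in T}p^{n/2}$.
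\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem B]
Put $L=\log g$, and suppose first that $t=L/m$ is large. Let $n$ be the largest power of $2$ with $n\leq m$. Put $c=1$ if $m=1$ and $c=7/4$ otherwise. Fix a small $\varepsilon>0$, and let
\[
\lambda=\frac c{\sqrt2},\qquad\theta=\sqrt2-1,\qquad s=\Bigl\lfloor\frac{(1-\varepsilon)L}{2cn\log t}\Bigr\rfloor,\qquad r=ns,\qquad k=\lfloor\theta r\rfloor .
\]
Then $t/\log t\ll s\leq t/\log t$. Choose $\ell$ and a set $\calP$ of $s$ primes by Lemma \ref{primes}, and then $F$ by Lemma \ref{tower}. Since $F=\Q$ when $m=1$, in both cases we have
\[
\log\Aprim\leq\log(4d_F^{3/2})\leq(c-1+o(1))\,r\log t .
\]
Let $\frakD=(35)$ if $n=1$, and otherwise let $\frakD$ be a prime above $5$. Let $\frakN$ be the product of the $r$ primes above $\calP$.

The group $(\Z_F/\frakN)^*$ modulo $\ell$th powers is $(\Z/\ell\Z)^r$, and $-1$ is an $\ell$th power. The graphs of the homomorphisms $(\Z/\ell\Z)^{r-k}\to(\Z/\ell\Z)^k$ thus give $\ell^{k(r-k)}$ subgroups $\Delta\subset(\Z_F/\frakN)^*$ of index $\ell^k$ that contain $-1$. Let $\Gamma_\Delta$ be the image of the units of norm $1$ in $\calO_0(\frakN)$ that are congruent to $1$ modulo $3\calO$ and whose upper left entry modulo $\frakN$ lies in $\Delta$. This group is cocompact, and it is torsion-free by Minkowski's lemma. The logarithm of its area is at most
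\begin{align*}
\log\Aprim+O(n)+\log\Psi(\frakN)+k\log\ell&\leq\bigl((c-1)+(1+\lambda)+\theta\lambda+o(1)\bigr)r\log t\\
&=(2c+o(1))\,r\log t .
\end{align*}
For large $t$ this is less than $L$. So $\Gamma_\Delta$ has genus at most $g$, and the same estimate gives $\N\frakN\leq g$.

Suppose that $\Gamma_\Delta$ and $\Gamma_{\Delta'}$ define isomorphic Riemann surfaces. Then they are conjugate in $\PSL_2(\R)$. The preimage of either group spans $B$ over $F$, so the conjugation induces an $F$-algebra automorphism of $B$, and hence an automorphism of each completion $B_\frakp$. By strong approximation, the closure of the preimage of $\Gamma_\Delta$ in $\prod_{\frakp\mid\frakN}G_\frakp$ consists of all matrices that are upper triangular modulo $\frakN$ with upper left entry in $\Delta$. Its projection to $G_\frakp$ has a normal Sylow pro-$p$ subgroup, and the quotient is the projection of $\Delta$ to $\F_p^*$. So the automorphism induces an isomorphism between the projections of $\Delta$ and $\Delta'$ to the cyclic group $\F_p^*$, and this must be a power map. Therefore $\Delta'$ is the image of $\Delta$ under a coordinatewise power map. It follows that each isomorphism class arises from at most $\N\frakN\leq g$ groups $\Delta$.

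Since $\theta(1-\theta)=4\sqrt2\,\gamma$, the logarithm of the number of isomorphism classes is at least
\[
k(r-k)\log\ell-L=\bigl(\theta(1-\theta)\lambda+o(1)\bigr)r^2\log t=\Bigl((1-\varepsilon)^2\frac\gamma c+o(1)\Bigr)\frac{L^2}{\log t}.
\]
As $\varepsilon$ is arbitrary, this gives the constant $4\gamma/7$ when $m=o(\log g)$. If $m=(\log g)^{o(1)}$, then $\log t\sim\log L$, and the curves constructed for $m=1$ already give the constant $\gamma$. Finally, if $t$ is less than a large constant $t_0$, we apply the construction with $\lfloor L/t_0\rfloor$ in place of $m$ and obtain a lower bound $\gg L^2$.
\end{proof}

\section{Comments}

We first explain what is missing from Theorem A. In a fixed degree $n$, the Brauer-Siegel theorem gives $c_F=d_F^{-3/2+o(1)}$ as $d_F \to \infty$. So the series over the totally real fields of degree $n$ converges if there are $O(X^{3/2-\delta})$ of them with $d_F\leq X$, for some $\delta>0$. Conversely, if there are $O(g\log g)$ curves of genus at most $g$ over these fields, then there are $O_\varepsilon(X^{3/2+\varepsilon})$ such fields. The expected number is $O(X)$, but we know of no published bound with exponent below $3/2$ for any $n\geq6$. Theorem A shows that the count of curves presents no difficulty beyond this count of fields.

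In Theorem B, we have determined the constant only for $m=(\log g)^{o(1)}$. The factor $4/7$ comes from the primes that ramify in Lemma \ref{tower}. With no restriction on the degree, we do not know whether the logarithm of the count divided by $(\log g)^2$ has a limit; this is the analogue of \cite[Problem 1]{BL}.

Finally, we return to $g=2$. Tables 4.1--4.7 of \cite{Voight} (in the arXiv version) have $857$ rows, of which $257$, $334$, $266$ have genus $0,1,2$. They do not show the curve over $\Q(\sqrt{13})$ with $\frakD=(6)$ and $\frakN=(1)$, which has area $2$ and signature $(1;2^4)$. Adding it gives the totals $257$, $335$, $266$ of the errata \cite{Errata}, whose sum is $858$. However, a row records only $d_F$, the norms $D=\N\frakD$ and $N=\N\frakN$, and the signature, and each of the following six rows represents two equivalence classes.
\begin{itemize}
\item $(d_F,D,N)=(17,2,13)$. Both $2$ and $13$ split, which gives four pairs, while $\#\Aut F=2$.
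\item $(d_F,D,N)=(148,1,37)$. Since $37$ exactly divides $d_F$, this cubic field has two primes of norm $37$, while $\Aut F$ is trivial.
\item $(d_F,D,N)=(725,p,1)$ for $p=109,139,149,179$. This quartic field has dihedral Galois closure and $\#\Aut F=2$. A Frobenius element at $p$ has a fixed point, since there is a prime of norm $p$. It is an even permutation, since $725$ is a square modulo $p$. So it is trivial, and there are four primes of norm $p$.
\end{itemize}
In each case the signature depends on the prime being varied only through its norm, so both classes have genus at most $2$. Thus $858$ is the number of distinct entries, and the number of equivalence classes of curves of genus at most $2$ is at least $864$. We have not determined the exact number, which would require factoring primes in each field of the tables.

\end{document}
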